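\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exotic structures on surfaces]{Exotic geometric structures without the classification of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McKay's theorem describing the holomorphic geometric structures on compact complex surfaces that are modelled on Lie's exotic homogeneous surfaces. The proof uses no classification of surfaces or of foliations.
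\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two families in Lie's list of transitive group actions on surfaces are built from the solutions of a linear differential equation with constant coefficients; see \cite{Mostow,McKayHomogeneous}. McKay calls these homogeneous surfaces \emph{exotic}, and has determined all holomorphic structures modelled on them on compact complex surfaces. We give a simpler proof of his theorem.

\begin{theorem}[McKay \cite{McKay} theorem 1]\label{thm:main}
Call a holomorphic locally homogeneous structure \emph{exotic} if its model is one of Lie's exotic surfaces. Let $G_0$ be the group of maps $(x,y)\mapsto(x+b,\,y+ax+c)$ of $\C^2$, with $a,b,c\in\C$.
\begin{enumerate}
\item A compact complex surface with an exotic structure has a finite unramified covering by a complex torus or a primary Kodaira surface.
\item Each complex $2$-torus carries exotic structures, and its translation structure induces all of them.
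\item Each primary Kodaira surface carries exotic structures, and a single holomorphic $(G_0,\C^2)$-structure induces all of them.
\end{enumerate}
The structures in (2) and (3) are listed explicitly in theorem~\ref{thm:list}.
\end{theorem}

The proof in \cite{McKay} finds the surfaces from Brunella's classification of nonsingular holomorphic foliations \cite{Brunella}, a classification of Cartan geometries on surfaces containing rational curves, and the theory of elliptic bundles. It takes normal forms for Kodaira surfaces from \cite{Kodaira,Suwa,Vitter}, and then finds the structures in four separate calculations. The surfaces can also be extracted from the Enriques--Kodaira classification. We use none of these results. We solve one linear scalar elliptic equation to complete the invariant $1$-form of the model to a coframe, and integrate the coframe. This identifies the surface and puts it in normal form at the same time. One calculation then treats both kinds of model on both kinds of surface.

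Several ingredients are borrowed. The examples in section~\ref{sec:structures} are McKay's, as is the idea of differentiating the developing map and applying the differential operator of the model. The normal form of definition~\ref{def:standard}, and the use of a $(1,0)$-form $\eta$ with $d\eta=\omega\wedge\bar\omega$, go back to Kodaira \cite{Kodaira}. The method of lemma~\ref{lem:eta} is standard in Hermitian geometry since Gauduchon \cite{Gauduchon}. Ornea, Verbitsky and Vuletescu use it in \cite{OVV} \S 2.1, and their \S 2.5 contains, for non-K\"ahler surfaces without curves, the form $\eta$ and the first step of our proposition~\ref{prop:coordinates}.

\section{Definitions}

\subsection{Structures and developing maps}
All surfaces are connected and all structures are holomorphic. Let a complex Lie group $G$ act holomorphically, faithfully and transitively on $\C^2$. A \emph{$(G,\C^2)$-structure} on a complex surface $S$ is a maximal atlas of holomorphic charts whose transition maps are locally given by elements of $G$. Write $\tilde S$ for the universal covering space and $\Gamma$ for its deck group. A structure amounts to a \emph{developing map}: a local biholomorphism $\delta\colon\tilde S\to\C^2$ such that, for each $\gamma\in\Gamma$, we have $\delta\circ\gamma=g_\gamma\circ\delta$ for some $g_\gamma\in G$. Two developing maps give the same structure exactly when they differ by an element of $G$ \cite{Goldman}.

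\subsection{Induced structures}
An \emph{inducing morphism} from $(G,\C^2)$ to $(G',\C^2)$ is a morphism of complex Lie groups $h\colon G\to G'$ together with a local biholomorphism $\phi\colon\C^2\to\C^2$ such that $\phi\circ g=h(g)\circ\phi$ for all $g\in G$. The $(G,\C^2)$-structure with developing map $\delta$ \emph{induces} the $(G',\C^2)$-structure with developing map $\phi\circ\delta$. Inducing morphisms compose. In \cite{McKay}, $\phi$ is also required to preserve base points. We can arrange this by composing $\phi$ with an element of $G'$ and conjugating $h$, which leaves the induced structure unchanged.

\subsection{The groups \texorpdfstring{$G_D$ and $G'_D$}{GD and G'D}}
Let $D$ be an effective divisor of positive degree on $\C$, and $p$ the monic polynomial with divisor $D$. Let $V_D$ be the space of entire functions $f$ with $p(\partial_z)f=0$. It is translation invariant, and is spanned by the functions $z^je^{\lambda z}$ with $j$ less than the multiplicity of $\lambda$ in $D$. The group $G'_D$ consists of the maps
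\[
(z,w)\mapsto\bigl(z+t,\ \mu w+f(z)\bigr),\qquad t\in\C,\quad \mu\in\C^\times,\quad f\in V_D,
\]
and $G_D$ is the subgroup $\mu=1$. The \emph{exotic surfaces} are $(G_D,\C^2)$ and $(G'_D,\C^2)$. Note that $G_0=G_{2[0]}$.

\subsection{Standard coordinates}
\begin{definition}\label{def:standard}
\emph{Standard coordinates}, with constant $\kappa\in\C$, for a compact complex surface $S$ are a biholomorphism $(x,y)\colon\tilde S\to\C^2$ in which each $\gamma\in\Gamma$ has the form
\begin{equation}\label{eq:deck}
\gamma(x,y)=(x+b,\ y+\kappa\bar b x+c)
\end{equation}
for some $b,c\in\C$ depending on $\gamma$.
\end{definition}

The maps \eqref{eq:deck} are exactly the biholomorphisms of $\C^2$ that preserve the two forms
\begin{equation}\label{eq:coframe}
dx,\qquad dy-\kappa\bar x\,dx.
\end{equation}
The coordinates $(x,y)$ are the developing map of a translation structure on $S$ if $\kappa=0$, and of a $(G_0,\C^2)$-structure if $\kappa\ne0$. We call this the \emph{standard structure}.

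An \emph{admissible change} of standard coordinates is any invertible complex affine map if $\kappa=0$, and any rescaling $(x,y)\mapsto(\alpha x,\beta y)$ with $\alpha\beta\neq0$ if $\kappa\ne0$. The new coordinates are again standard; a rescaling replaces $\kappa$ by $\beta\kappa/|\alpha|^2$. An admissible change normalizes the translation group or $G_0$ respectively, so it defines an inducing morphism.

\section{Statements of the theorems}

Theorem~\ref{thm:main} will follow from two independent results.

\begin{theorem}\label{thm:list}
Let $S$ be a compact complex surface with standard coordinates. The $(G'_D,\C^2)$-structures on $S$ are exactly those which, after an admissible change of coordinates, have one of the following developing maps:
\begin{enumerate}
\item $\bigl(x,\ e^{\lambda x}(y+kx^n)\bigr)$, where $k\in\C$ and $\lambda$ has multiplicity $n$ in $D$, with $n\ge1$ if $\kappa=0$ and $n\ge2$ if $\kappa\ne0$;
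\item $(x,\ e^y)$, where $\kappa=0$.
\end{enumerate}
The $(G_D,\C^2)$-structures are exactly those given by (1) with $\lambda=0$. All of these structures are induced by the standard structure.
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Let $S$ be a compact complex surface with $c_1(S)=0$ in $H^2(S,\R)$, carrying a closed, nowhere zero, holomorphic $1$-form $\omega$. Then $b_1(S)\ge2$, and some finite unramified covering of $S$ has $b_1\ge3$. If $b_1(S)\ge3$, then $S$ has standard coordinates.
\end{theorem}

\section{Tori and primary Kodaira surfaces}

As in \cite{McKay}, a \emph{primary Kodaira surface} is a holomorphic principal bundle over an elliptic curve, with an elliptic curve as structure group, whose total space has odd first Betti number. We will often use the fact that a complex valued pluriharmonic function on a compact complex surface is constant, by the maximum principle.

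\begin{lemma}\label{lem:recognize}
A compact complex surface $S$ with standard coordinates is a complex torus if $\kappa=0$, and a primary Kodaira surface if $\kappa\ne0$.
\end{lemma}
\begin{proof}
If $\kappa=0$, then $\Gamma$ is a lattice of translations. Suppose that $\kappa\ne0$. Let $\Lambda\subset\C$ be the group of all $b$ occurring in \eqref{eq:deck}, and $\Lambda'\subset\C$ the discrete group of those $c$ that occur with $b=0$. The group $\Lambda$ spans $\C$ over $\R$, since otherwise some $\Re(\alpha x)$ with $\alpha\ne0$ would be an unbounded continuous function on $S$.

The commutator of two elements of $\Gamma$ translates $y$ by $2i\kappa\Im(\bar bb')$, so this number lies in $\Lambda'$ for all $b,b'\in\Lambda$. Letting $b'$ run through an $\R$-basis of $\C$ contained in $\Lambda$, we see that $\Lambda$ is discrete, hence a lattice. Translation of $y$ makes $x\colon S\to\C/\Lambda$ a principal bundle with group $\C/\Lambda'$, and this group is compact because $S$ is. So $\Gamma$ is a central extension of $\Z^2$ by $\Z^2$ with infinite cyclic commutator subgroup, and $b_1(S)=3$.
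\end{proof}

\begin{lemma}\label{lem:forms}
In standard coordinates, each holomorphic $1$-form on $S$ is $A\,dx+B\,dy$ with $A,B$ constant and $\kappa B=0$.
\end{lemma}
\begin{proof}
Write the form as $A\,dx+B\,dy$ with $A,B$ entire. Its coefficients in the invariant coframe \eqref{eq:coframe} are $A+\kappa B\bar x$ and $B$, so these are functions on $S$. The second is holomorphic, hence constant. The first is then pluriharmonic, hence constant. So $\kappa B=0$ and $A$ is constant.
\end{proof}

\section{\texorpdfstring{$G_D$ and $G'_D$}{GD and G'D} on tori and primary Kodaira surfaces}\label{sec:structures}

\begin{example}\label{ex:poly}
Suppose that $\lambda$ has multiplicity $n\ge1$ in $D$, and let
\[
\phi(x,y)=\bigl(x,\ e^{\lambda x}(y+kx^n)\bigr).
\]
For $g(x,y)=(x+b,\,y+ax+c)$ in $G_0$, we have
\[
\phi g\phi^{-1}(z,w)=\Bigl(z+b,\ e^{\lambda b}w+e^{\lambda(z+b)}\bigl(az+c+k(z+b)^n-kz^n\bigr)\Bigr).
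\]
The polynomial on the right has degree less than $n$ if $a=0$ or if $n\ge2$. So $\phi$ and $h(g)=\phi g\phi^{-1}$ form an inducing morphism to $(G'_D,\C^2)$ from the translation group, and from all of $G_0$ if $n\ge2$. If $\lambda=0$, then $h$ takes values in $G_D$.
\end{example}

\begin{example}\label{ex:exp}
Let $\phi(x,y)=(x,e^y)$, and let $h$ send the translation by $(b,c)$ to $(z,w)\mapsto(z+b,e^cw)$. This is an inducing morphism from the translation group to $(G'_D,\C^2)$, for any $D$.
\end{example}

\begin{proof}[Proof of theorem~\ref{thm:list}]
Admissible changes and the two examples are inducing morphisms. So each listed map develops a structure induced by the standard one.

Conversely, let $\delta=(z,w)$ be the developing map of a $(G'_D,\C^2)$-structure or a $(G_D,\C^2)$-structure. We are free to compose $\delta$ with elements of $G_D$. The form $dz$ is a nonzero holomorphic $1$-form on $S$. By lemma~\ref{lem:forms}, an admissible change makes $dz=dx$, and a translation of $z$ makes $z=x$. For each $\gamma$ as in \eqref{eq:deck},
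\begin{equation}\label{eq:equivariance}
w\circ\gamma=\mu_\gamma w+f_\gamma(x),\qquad \mu_\gamma\in\C^\times,\quad f_\gamma\in V_D.
\end{equation}
The derivative $w_y$ has no zeros, and $w_y\circ\gamma=\mu_\gamma w_y$. So $dw_y/w_y$ is a holomorphic $1$-form on $S$, and lemma~\ref{lem:forms} gives
\[
w_y=Ce^{\lambda x+\beta y},\qquad C\ne0,\quad \kappa\beta=0.
\]
For a $(G_D,\C^2)$-structure, $w_y$ is itself a function on $S$, so $\lambda=\beta=0$.

\emph{Suppose that $\beta\ne0$.} Then $\kappa=0$. Taking $\lambda x+\beta y+\log(C/\beta)$ as a new coordinate $y$, we have $w=e^y+W(x)$ with $W$ entire. Now \eqref{eq:equivariance} says that $\mu_\gamma=e^c$ and $W(x+b)-e^cW(x)\in V_D$. Hence $e^{-y}\,p(\partial_x)W(x)$ is $\Gamma$-invariant, so constant. This forces $p(\partial_x)W=0$. Thus $W\in V_D$, and an element of $G_D$ removes $W$, leaving (2).

\emph{Suppose that $\beta=0$.} Rescale $y$ so that $w=e^{\lambda x}(y+W(x))$ with $W$ entire. Now \eqref{eq:equivariance} says that $\mu_\gamma=e^{\lambda b}$ and
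\[
e^{\lambda x}\bigl(W(x+b)-W(x)+\kappa\bar bx+c\bigr)\in V_D.
\]
Write $q(\xi)=p(\xi+\lambda)=q_0+q_1\xi+\cdots$, so that $e^{\lambda x}u(x)\in V_D$ exactly when $q(\partial_x)u=0$. With $F=q(\partial_x)W$, we get
\[
F(x+b)-F(x)+q_0(\kappa\bar bx+c)+q_1\kappa\bar b=0.
\]
In other words, the pluriharmonic function
\begin{equation}\label{eq:invariant}
F(x)+q_0\,y+q_1\kappa\,\bar x
\end{equation}
is $\Gamma$-invariant, so constant. Therefore $q_0=0$, $q_1\kappa=0$, and $F$ is constant. The multiplicity $n$ of $\lambda$ in $D$ is the order of $q$ at $0$, so $n\ge1$, and $n\ge2$ if $\kappa\ne0$. Since $q(\partial_x)x^n=n!\,q_n$ is a nonzero constant, there is a $k\in\C$ with $q(\partial_x)(W-kx^n)=0$. An element of $G_D$ removes $e^{\lambda x}(W-kx^n)\in V_D$ from $w$, leaving (1).
\end{proof}

\section{Nowhere zero holomorphic 1-forms on compact complex surfaces}

Throughout this section $S$ and $\omega$ are as in theorem~\ref{thm:surfaces}, which is the combination of lemma~\ref{lem:betti} and proposition~\ref{prop:coordinates}. We use four textbook facts.
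\begin{enumerate}
\item[(a)] A proper holomorphic submersion onto a connected manifold is a smooth fiber bundle. If its fibers are curves of genus one, their period ratio, taken in a locally constant oriented basis of first homology, is a holomorphic map to the upper half plane (\cite{Voisin} theorems 9.3 and 10.9).
\item[(b)] On a compact connected manifold, a real scalar second order elliptic operator $L$ with $L1=0$ has image of codimension one in the smooth functions. Indeed, up to sign it has the symbol of a Laplacian, so its index is zero, and its kernel consists of the constants by Hopf's maximum principle.
\item[(c)] On a compact complex manifold, the divisor of a nonzero holomorphic section of a line bundle is Poincar\'e dual to the first Chern class of the bundle (\cite{GH} chapter 1, \S 1).
\item[(d)] A local isometry from a complete Riemannian manifold to a connected one is a covering map (\cite{KN} chapter IV, theorem 4.6).
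\end{enumerate}

\begin{lemma}\label{lem:betti}
We have $b_1(S)\ge2$, and some finite unramified covering of $S$ has $b_1\ge3$.
\end{lemma}
\begin{proof}
For $\alpha\in\C^\times$, the closed form $\Re(\alpha\omega)$ has no zeros, so is not exact. Hence $b_1(S)\ge2$, and the group $\Lambda$ of periods of $\omega$ spans $\C$ over $\R$. We can assume that $b_1(S)=2$. Then $\Lambda$ has rank $2$, so is a lattice.

Integrating $\omega$ gives a holomorphic submersion $S\to\C/\Lambda$ which is onto on fundamental groups. By (a) it is a smooth fiber bundle, and so its fibers are connected. They have trivial normal bundle and $c_1(S)=0$, so they have genus one. Thus $\pi_1(S)$ is an extension of $\Lambda$ by $\Z^2$, and $\Lambda$ acts on $\Z^2$ by monodromy.

On the universal covering $\C$ of the base, the period ratio of the fibers is an entire function with values in the upper half plane, hence a constant $\tau$. So the monodromy lies in the stabilizer of $\tau$ in $\operatorname{SL}(2,\Z)$, which is finite. Therefore a finite index subgroup of $\pi_1(S)$ is a \emph{central} extension of $\Z^2$ by $\Z^2$. Such a group has cyclic commutator subgroup, so its abelianization has rank at least $3$.
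\end{proof}

\begin{lemma}\label{lem:eta}
Each class in $H^1(S,\R)$ contains a form $\eta+\bar\eta$, where $\eta$ is a smooth $(1,0)$-form and $d\eta=\kappa\,\omega\wedge\bar\omega$ for some $\kappa\in\R$.
\end{lemma}
\begin{proof}
Fix a positive $(1,1)$-form $\Omega$ on $S$, and let $Lf=(i\partial\bar\partial f\wedge\Omega)/\Omega^2$ for real functions $f$. By (b), the image of $L$ has codimension one. It does not contain the positive function $(i\omega\wedge\bar\omega\wedge\Omega)/\Omega^2$, since $Lf\le0$ at a maximum of $f$. So this function spans a complement to the image.

Represent the class by a closed form $\eta_0+\bar\eta_0$, with $\eta_0$ of type $(1,0)$. Then $d\eta_0=-d\bar\eta_0$, so $i\,d\eta_0$ is a real $(1,1)$-form. For a real function $f$ and a real constant $\kappa$, put $\eta=\eta_0+\partial f$. Then $\eta+\bar\eta$ lies in the same class, and
\[
\psi=i(d\eta-\kappa\,\omega\wedge\bar\omega)=i\,d\eta_0-i\partial\bar\partial f-\kappa\,i\omega\wedge\bar\omega
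\]
is a real $(1,1)$-form. By the first paragraph, we can choose $f$ and $\kappa$ so that $\psi\wedge\Omega=0$. At each point the eigenvalues of $\psi$ with respect to $\Omega$ are then $\pm\ell$ for some real $\ell$, and $\psi\wedge\psi=-\ell^2\,\Omega^2$. But $\psi\wedge\psi$ is exact, because $\omega\wedge\bar\omega$ is closed and has square zero. By Stokes's theorem, $\psi=0$.
\end{proof}

\begin{proposition}\label{prop:coordinates}
If $b_1(S)\ge3$, then $S$ has standard coordinates.
\end{proposition}
\begin{proof}
Apply lemma~\ref{lem:eta} to a class outside the span of $\Re\omega$ and $\Im\omega$. Wherever $\omega=dx$, the $(1,0)$-form $\eta+\kappa\bar x\,dx$ is closed. So locally there are holomorphic functions $x,y$ with
\begin{equation}\label{eq:xy}
\omega=dx,\qquad \eta=dy-\kappa\bar x\,dx.
\end{equation}
In particular, $\omega\wedge\eta=dx\wedge dy$ is a holomorphic $2$-form on $S$.

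\emph{The form $\omega\wedge\eta$ is not identically zero.} Otherwise $\eta=u\,\omega$ for a smooth function $u$ on $S$. By \eqref{eq:xy}, $u+\kappa\bar x$ is holomorphic, so $u$ is pluriharmonic, hence constant. Then $\eta+\bar\eta=2\Re(u\omega)$, contrary to our choice of class.

\emph{The form $\omega\wedge\eta$ has no zeros.} Let $\sum m_jC_j$ be its divisor, with $m_j>0$ and $C_j$ irreducible. Since $c_1(S)=0$, fact (c) gives
\[
\sum m_j\int_{C_j}i\,\omega\wedge\bar\omega=0.
\]
The integrands are nonnegative, so $\omega$ pulls back to zero on each component $C=C_j$. Thus $C$ is locally a level curve of $x$, and so is smooth. At each point of $C$, the form $\eta$ is a multiple of $\omega$, so $\eta$ also pulls back to zero on $C$.

On a tubular neighborhood $U$ of $C$, any closed $1$-form that pulls back to zero on $C$ is exact. Applying this to $\omega$ and then to $\eta+\kappa\bar x\,dx$, we solve \eqref{eq:xy} on all of $U$, with $x=0$ on $C$. Take a compact neighborhood $K\subset U$ of $C$ in which $x$ vanishes only on $C$. The level sets of $x|_K$ for small values of $x$ miss the boundary of $K$, so they are compact complex curves, and they fill a neighborhood of $C$. The holomorphic function $y$ is locally constant on each of them. Hence $dx\wedge dy=0$ near $C$, so $\omega\wedge\eta$ is identically zero, which we have excluded. So the divisor is empty.

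\emph{The coordinates.} Solve \eqref{eq:xy} on all of $\tilde S$. Since $\omega\wedge\eta$ has no zeros, $|\omega|^2+|\eta|^2$ is a Riemannian metric on the compact manifold $S$, so its lift to $\tilde S$ is complete. The holomorphic map $(x,y)\colon\tilde S\to\C^2$ is a local isometry to the metric $|dx|^2+|dy-\kappa\bar x\,dx|^2$. By (d) it is a covering map, hence a biholomorphism. Deck transformations preserve $\omega$ and $\eta$, which are the forms \eqref{eq:coframe}, so they have the form \eqref{eq:deck}.
\end{proof}

\section{No other surfaces or structures}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The group $G'_D\supset G_D$ preserves $dz$ and multiplies $dz\wedge dw$ by constants. So a compact surface with an exotic structure has a closed, nowhere zero, holomorphic $1$-form. Moreover its canonical bundle has locally constant transition functions, so its real first Chern class vanishes. Both properties pass to finite unramified coverings. By theorem~\ref{thm:surfaces}, one such covering has standard coordinates, and lemma~\ref{lem:recognize} gives (1).

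A complex torus has standard coordinates with $\kappa=0$, and the standard structure is its translation structure. Theorem~\ref{thm:list} gives (2), with $D=[0]$ for existence.

Let $S$ be a primary Kodaira surface. A nonzero holomorphic $1$-form on the base pulls back to a closed, nowhere zero, holomorphic $1$-form on $S$. The tangent bundle of $S$ is an extension of one trivial line bundle by another, so $c_1(S)=0$. By theorem~\ref{thm:surfaces}, $b_1(S)\ge2$. Since $b_1(S)$ is odd, it is at least $3$, so $S$ itself has standard coordinates, and $\kappa\ne0$ because $S$ is not a torus. Fix these coordinates. By theorem~\ref{thm:list}, their standard $(G_0,\C^2)$-structure induces every exotic structure on $S$, for every $D$. Taking $D=2[0]$ gives existence, and proves (3).
\end{proof}

\begin{remark}
Any $(G_0,\C^2)$-structure on $S$ can serve in (3), including the one written out in \cite{McKay}. Indeed, by theorem~\ref{thm:list} with $D=2[0]$, it is obtained from the standard structure by a map $(x,y)\mapsto(\alpha x,\beta y+kx^2)$ with $\alpha\beta\ne0$. This map normalizes $G_0$, so its inverse is also an inducing morphism.
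\end{remark}

\section{Conclusion}

The exotic groups have unbounded dimension, but very little about them enters the proof. The surface is determined by the invariant form $dz$ and the vanishing of the real first Chern class. The conditions on the multiplicities in $D$ all come from the constancy of the function \eqref{eq:invariant}.

A finite covering is taken only in lemma~\ref{lem:betti}, and it cannot be avoided. The translations by $\Z[i]^2$ and the map $(z,w)\mapsto(z+\tfrac12,-w)$ generate a subgroup of $G'_{[0]}$ which acts freely on $\C^2$, and the quotient is a compact surface with $b_1=2$.

\end{document}
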